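\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[height=9in,width=6.4in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calG}{\mathcal G}
\newcommand{\calO}{\mathcal O}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\numberwithin{equation}{section}

\title[Lower bounds for symmetric differentials]{An elementary proof of the lower bounds for symmetric differentials on surfaces with du Val singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

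\begin{document}

\begin{abstract}
Bruin, Thomas and V\'arilly-Alvarado bounded from below the number of symmetric differentials on the resolution of a surface of general type with du Val singularities, and evaluated the bounds exactly for nodes. We give a short, self-contained proof of the bounds and of their evaluation. The vanishing theorem on which the bounds rest is deduced directly from the closedness of holomorphic $1$-forms, with no appeal to semistability or K\"ahler--Einstein metrics. Both local invariants of a node are obtained from the cohomology of line bundles on $\PP^1$.
\end{abstract}

\maketitle

\section{Introduction}

A projective surface over $\C$ with only finitely many curves of geometric genus at most $1$ is called \emph{algebraically quasi-hyperbolic}. Bogomolov's work~\cite{Bog77} shows that a smooth surface $Y$ of general type has this property whenever $\Omega^1_Y$ is big, that is, whenever $h^0(Y,S^m\Omega^1_Y)$ grows like $m^3$. Bogomolov and de Oliveira~\cite{BO} found that such growth can be forced by the singularities of a surface that $Y$ resolves, and their idea was developed by Thomas~\cite{Thomas} and by Roulleau and Rousseau~\cite{RR}.

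Bruin, Thomas and V\'arilly-Alvarado~\cite[Theorem~1.4]{BTV} turned it into lower bounds for individual values of $m$, and computed the exact contribution of a node. They concluded that Barth's decic, Sarti's surface and the surface of $3\times3$ magic squares of squares are algebraically quasi-hyperbolic. Bounds of this kind have since been applied to many other surfaces~\cite{ADW,BIX,Xu}.

\subsection{Contributions of this article}
Two substantial ingredients enter these bounds: a vanishing theorem for $\HH^2$ on the singular surface, which is quoted in~\cite{BTV}, and the calculation of the local terms. We prove each from scratch in about a page. The tools are Serre duality, the Leray spectral sequence, resolution of surfaces and basic complex analysis. Remarks~\ref{R:global} and~\ref{R:local} compare our arguments with earlier ones and say which ideas are borrowed. The computer-assisted results of~\cite{BTV} on Barth's sextic and on perfect cuboids are a separate matter, which we do not treat.

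\subsection{Set-up}
Let $X$ be an irreducible complex projective surface that is smooth outside a finite set $S$ of du Val singularities, and let $\tau\colon Y\to X$ be its minimal resolution. We identify $U=X-S$ with its preimage in $Y$, and put $K=\Lambda^2\Omega^1_U$. The reflexive hull of $\tau_*S^m\Omega^1_Y$ is denoted by $\hat S^m\Omega^1_X$; it is the direct image of $S^m\Omega^1_U$ under the inclusion $U\subset X$.

For $s\in S$, take a Stein or affine neighborhood $X^\circ$ of $s$ containing no other singularity, and put $Y^\circ=\tau^{-1}(X^\circ)$ and $E_s=\tau^{-1}(s)$. The two parts of Wahl's local Euler characteristic~\cite{Wahl} of $\calA=S^m\Omega^1_Y$ are
\[
\chi^0(s,\calA)=\dim\bigl[\HH^0(Y^\circ-E_s,\calA)/\HH^0(Y^\circ,\calA)\bigr],
\qquad
\chi^1(s,\calA)=h^1(Y^\circ,\calA).
\]
These are the lengths at $s$ of the sheaves $\hat S^m\Omega^1_X/\tau_*\calA$ and $R^1\tau_*\calA$, both of which are supported on $S$. They depend only on $m$ and on the analytic germ $(X,s)$.

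\subsection{Lower bounds for spaces of symmetric differentials}
The following are Theorem~1.4 and Propositions~3.3 and~3.7 of~\cite{BTV}.

\begin{theorem}\label{T:main}
If $Y$ is of general type and $m\geq3$, then
\begin{equation}\label{E:first}
h^0(Y,S^m\Omega^1_Y)\geq\chi(Y,S^m\Omega^1_Y)+\sum_{s\in S}\chi^1(s,S^m\Omega^1_Y).
\end{equation}
For arbitrary $Y$ and all $m\geq1$,
\begin{equation}\label{E:second}
h^0(Y,S^m\Omega^1_Y)\geq h^0(X,\hat S^m\Omega^1_X)-\sum_{s\in S}\chi^0(s,S^m\Omega^1_Y).
\end{equation}
\end{theorem}

\begin{theorem}\label{T:node}
Let $s$ be an $A_1$ singularity, let $m\geq1$, and put $q=\lfloor(2m+1)/3\rfloor$. The numbers $\chi^i=\chi^i(s,S^m\Omega^1_Y)$ are given by
\[
\chi^1=\tfrac12\,q(q+1)(2m+1-2q),
\qquad
\chi^0+\chi^1=(m+1)\Bigl(\Bigl\lfloor\frac{m^2}{4}\Bigr\rfloor+\frac m2\Bigr).
\]
\end{theorem}

Expanding by residue class gives the quasi-polynomials listed in~\cite{BTV}:
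\[
\begin{array}{c|c|c}
m \bmod 6&108\chi^0-11m^3-33m^2&27\chi^1-4m^3-12m^2\\ \hline
0&18m&9m\\
1&-9m-35&9m+2\\
2&42m+20&3m-5\\
3&-9m-27&9m\\
4&18m-8&9m+2\\
5&15m-7&3m-5
\end{array}
\]

\begin{remark}
The statement of \cite[Theorem~1.4]{BTV} does not mention general type, but the proof of~\eqref{E:first} there is carried out under the standing assumption of \cite[\S2]{BTV} that $X$ is a complete intersection of general type. Some hypothesis is necessary: for $X=\PP^2$ and $m=3$, the two sides of~\eqref{E:first} are $0$ and $10$. We do not need $X$ to be a complete intersection, nor its canonical class to be nef.
\end{remark}

\section{Global symmetric differentials I: vanishing}\label{S:vanishing}

The goal of this section is to show that $S^m\Omega^1_U\otimes K^{-n}$ has no nonzero sections when $Y$ is of general type and $2n>m$. We will split a section into linear factors and rebuild $1$-forms from them. These are multivalued, and we control their poles by a single estimate on their size.

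Each $s\in S$ has an analytic neighborhood $B/G$, where $B\subset\C^2$ is a ball about $0$ and $G\subset\mathrm{SU}(2)$ is a finite group, acting freely on $B-\{0\}$. Using a partition of unity, fix a Hermitian metric on $U$ which, near each $s$, comes from the Euclidean metric on $B$. Define the norm of a symmetric differential at a point to be its largest absolute value on a unit tangent vector. Together with the induced metric on the line bundle $K$, this gives a norm on each $S^a\Omega^1_U\otimes K^b$, for $a\geq0$ and $b\in\Z$. Covectors at a point satisfy $|\beta^a|=|\beta|^a$ and
\begin{equation}\label{E:norms}
|\beta_1\wedge\beta_2|\leq|\beta_1||\beta_2|,
\qquad
|\beta_1\cdots\beta_m|\leq|\beta_1|\cdots|\beta_m|\leq C_m|\beta_1\cdots\beta_m|.
\end{equation}
Here $C_m$ depends only on $m$; it exists by compactness, since a product of linear forms of norm one on $\C^2$ is never zero.

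\emph{Every section of $S^a\Omega^1_U\otimes K^b$ over $U$ has bounded norm.} Indeed, its pullback to each $B-\{0\}$ extends to $B$ by Hartogs' theorem, and $X$ is compact.

Let $F$ be an algebraic closure of $\C(X)$ and let $V=\Omega^1_{F/\C}$, a vector space of dimension $2$ over $F$. Any finitely many elements of the spaces $S^aV\otimes(\Lambda^2V)^b$ are defined over a finite extension of $\C(X)$. They are therefore rational tensors on a smooth projective surface $Z$ with a generically finite morphism $f\colon Z\to X$. Such a tensor has a continuous norm on the dense open set $Z'\subset f^{-1}(U)$ where it is regular and $f$ is \'etale. Call it \emph{bounded} if this norm is bounded on $Z'$. By continuity, it is enough to check this on a dense Zariski open subset, so the notion does not depend on $Z$.

\begin{lemma}\label{L:closed}
Bounded elements of $F$ are constant, and bounded elements of $V$ are closed.
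\end{lemma}

\begin{proof}
A bounded rational function on $Z$ has no poles, so it is constant. Let $\alpha$ be a bounded rational $1$-form on $Z$. It suffices to show that $\alpha$ has no poles either, for then Stokes' theorem gives $\int_Zd\alpha\wedge\overline{d\alpha}=0$, and hence $d\alpha=0$.

Suppose that $\alpha$ has a pole along a curve, and let $P$ be a general point of this curve. Take a small holomorphic disc $w\mapsto\gamma(w)$ in $Z$ with $\gamma(0)=P$ and general tangent direction. Then $\gamma(w)\in Z'$ for $w\neq0$, and $\gamma^*\alpha$ has a pole at $0$. Both properties persist if we replace $\gamma(w)$ by $\gamma(w^N)$, since a pole of order $e\geq1$ becomes one of order $N(e-1)+1$.

If $f(P)\in S$, with chart $B/G$, make this replacement with $N=\#G$ and shrink the disc. The monodromy in $G$ is now trivial, so on the punctured disc $f\circ\gamma$ lifts to $B$, and the lift extends over $0$ by Riemann's theorem. Hence the length of $(f\circ\gamma)'(w)$ is bounded as $w\to0$. If $f(P)\in U$, this is true trivially. In both cases
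\[
|\gamma^*\alpha/dw|\leq|\alpha|\cdot|(f\circ\gamma)'(w)|
\]
is bounded near $0$, a contradiction.
\end{proof}

\begin{proposition}\label{P:vanishing}
If $Y$ is of general type and $2n>m\geq1$, then $\HH^0(U,S^m\Omega^1_U\otimes K^{-n})=0$.
\end{proposition}

\begin{proof}
Some pluricanonical map of $Y$ has a surface as its image. Taking roots of three suitable pluricanonical forms, we obtain nonzero bounded elements $\kappa_0,\kappa_1,\kappa_2\in\Lambda^2V$ such that $\kappa_1/\kappa_0$ and $\kappa_2/\kappa_0$ are algebraically independent over $\C$.

Suppose that $\sigma$ is a nonzero section. Binary forms over $F$ split into linear factors, so
\[
\sigma=\beta_1\cdots\beta_m\,\kappa_0^{-n}\qquad\text{with }\beta_i\in V-\{0\}.
\]
Set aside pairs of factors that are not proportional over $F$ for as long as possible. After renumbering, $\beta_{2i-1}\wedge\beta_{2i}\neq0$ for $1\leq i\leq k$, and the remaining $r=m-2k$ factors are proportional to one another. Now replace each pair by its wedge product:
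\[
\rho=\Bigl(\prod_{i=1}^k(\beta_{2i-1}\wedge\beta_{2i})\Bigr)\,\beta_{2k+1}\cdots\beta_m\,\kappa_0^{-n}
\ \in\ S^rV\otimes(\Lambda^2V)^{-b},
\]
where $b=n-k\geq n-m/2>0$. By~\eqref{E:norms},
\[
|\rho|\leq|\beta_1|\cdots|\beta_m|\,|\kappa_0|^{-n}\leq C_m|\sigma|.
\]
Thus the three nonzero elements $\rho\kappa_j^b\in S^rV$ are bounded.

If $r=0$, they are constants by Lemma~\ref{L:closed}. Then $(\kappa_1/\kappa_0)^b$ is constant, a contradiction.

If $r>0$, each is a product of $r$ proportional linear forms, so $\rho\kappa_j^b=\alpha_j^r$ for some $\alpha_j\in F\beta_m$. The $\alpha_j$ are bounded, and hence closed by Lemma~\ref{L:closed}. Writing $\alpha_j=g_j\alpha_0$, we get $dg_1\wedge\alpha_0=dg_2\wedge\alpha_0=0$, so $dg_1\wedge dg_2=0$. Hence $g_1$ and $g_2$ are algebraically dependent. This is again a contradiction, because $g_j^r=(\kappa_j/\kappa_0)^b$.
\end{proof}

\begin{cor}\label{C:H2}
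Suppose that $Y$ is of general type and $m\geq3$. Then $\HH^2(X,\calG)=0$ for every coherent sheaf $\calG$ on $X$ with $\calG|_U\simeq S^m\Omega^1_U$.
\end{cor}

\begin{proof}
By Serre duality~\cite[III.7]{Hartshorne}, $\HH^2(X,\calG)$ is dual to $\Hom(\calG,\omega_X)$. Du Val singularities are hypersurface singularities, so $\omega_X$ is a line bundle extending $K$, and a homomorphism into it is determined by its restriction to $U$. Since $(\Omega^1_U)^\vee\simeq\Omega^1_U\otimes K^{-1}$, this restriction is a section of $S^m\Omega^1_U\otimes K^{1-m}$. It vanishes by Proposition~\ref{P:vanishing}, as $2(m-1)>m$.
\end{proof}

\section{Local Euler characteristics}\label{S:local}

In this section $\calA$ denotes the sheaf of symmetric differentials of degree $m$ on the resolution.

\subsection{Proof of Theorem~\ref{T:main}}\label{ss:proof}
The fibers of $\tau$ have dimension at most $1$, so $R^i\tau_*\calA=0$ for $i\geq2$. The Leray spectral sequence therefore gives
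\[
\chi(X,\tau_*\calA)=\chi(Y,\calA)+\chi(X,R^1\tau_*\calA)=\chi(Y,\calA)+\sum_{s\in S}\chi^1(s,\calA).
\]
If $Y$ is of general type and $m\geq3$, then by Corollary~\ref{C:H2} the left side is at most $h^0(X,\tau_*\calA)=h^0(Y,\calA)$. This is~\eqref{E:first}. Inequality~\eqref{E:second} follows from the exact sequence
\[
0\to\HH^0(Y,\calA)\to\HH^0(X,\hat S^m\Omega^1_X)\to\HH^0(X,\hat S^m\Omega^1_X/\tau_*\calA),
\]
whose last term has dimension $\sum_{s\in S}\chi^0(s,\calA)$.\qed

\begin{remark}
Given $T\subset S$, one can also apply Corollary~\ref{C:H2} to the sheaf that equals $\hat S^m\Omega^1_X$ near $T$ and $\tau_*\calA$ elsewhere. This shows that allowing poles above $T$ raises the bound~\eqref{E:first} by $\sum_{s\in T}\chi^0(s,\calA)$, as in \cite[Proposition~3.1]{BTV}.
\end{remark}

\subsection{The contribution of a node}
For an $A_1$ singularity we may compute on the cone $X^\circ=\Spec\C[z_1^2,z_1z_2,z_2^2]$. Its resolution $Y^\circ$ is the union of the two charts
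\[
\Spec\C[z_1^2,z_2/z_1]\qquad\text{and}\qquad\Spec\C[z_2^2,z_1/z_2],
\]
in which $E_s$ is cut out by $z_1^2$ and $z_2^2$, respectively. These are the preimages of the standard charts of $\PP^1$ under $p=(z_1:z_2)\colon Y^\circ\to\PP^1$. Hence $p$ and its restriction $p'$ to $Y^\circ-E_s$ are affine morphisms, and pushing forward along them preserves the cohomology of $\calA$.

\begin{proposition}\label{P:splitting}
There are decompositions
\begin{align*}
p_*\calA&\simeq\bigoplus_{0\leq a<m}\calO_{\PP^1}(3a-2m)^{\oplus(a+1)}\ \oplus\ \bigoplus_{a\geq m}\calO_{\PP^1}(2a-m)^{\oplus(m+1)},\\
p'_*\calA&\simeq\bigoplus_{a\in\Z}\calO_{\PP^1}(2a-m)^{\oplus(m+1)}.
\end{align*}
The inclusion $p_*\calA\subset p'_*\calA$ preserves the index $a$, and is an equality on the summands with $a\geq m$.
\end{proposition}

\begin{proof}
Give $z_1,z_2,dz_1,dz_2$ weight $\frac12$. This grades both sheaves, and $a$ will be the weight. On the first chart put $t=z_1^2$, $u=z_2/z_1$ and $\theta=z_1dz_2-z_2dz_1$, so that $dt=2z_1dz_1$ and $du=\theta/z_1^2$. Here $t,dt$ have weight $1$ and $u,du$ have weight $0$. Thus $p_*\calA$ has only weights $a\geq0$, and, with $c=\min(a,m)$, its part of weight $a$ has the $\C[u]$-basis
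\[
t^{a-i}dt^idu^{m-i}=2^i\,z_1^{2a+c-2m}\,\theta^{m-c}\,dz_1^i\,(dz_2-u\,dz_1)^{c-i},\qquad0\leq i\leq c.
\]
The substitution $dz_2\mapsto dz_2-u\,dz_1$ is invertible over $\C[u]$, so these elements span
\[
z_1^{2a+c-2m}\,\C[u]\otimes_\C W,\qquad\text{where }
W=\theta^{m-c}\,\langle dz_1^c,\,dz_1^{c-1}dz_2,\,\dots,\,dz_2^c\rangle_\C.
\]
Interchanging $z_1$ and $z_2$ gives the module on the second chart, and leaves $W$ unchanged. Hence the part of weight $a$ is $\calO_{\PP^1}(2a+c-2m)\otimes_\C W$, with $\dim W=c+1$. For $p'_*\calA$, negative powers of $t$ are allowed, so the same calculation applies with $c=m$ for every $a\in\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:node}]
Recall that $h^0(\calO_{\PP^1}(d))=\max(d+1,0)$ and $h^1(\calO_{\PP^1}(d))=\max(-d-1,0)$. Put $j=a+1$. For $1\leq j\leq m$, the corresponding summand of $p_*\calA$ has $h^1-h^0=j(2m+2-3j)$, which is positive exactly when $j\leq q$; note that $q\leq m$. The summands with $a\geq m$ have no $\HH^1$. Set
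\[
\Phi(k)=\sum_{j=1}^kj(2m+2-3j)=\tfrac12\,k(k+1)(2m+1-2k).
\]
Then $\chi^1=\Phi(q)$, and the sections of $p_*\calA$ of weight less than $m$ form a space of dimension
\[
\Phi(q)-\Phi(m)=\chi^1-\tfrac12m(m+1).
\]
The sections of $p'_*\calA$ of weight less than $m$ form a space of dimension
\[
(m+1)\sum_{a<m}\max(2a-m+1,0)=(m+1)\lfloor m^2/4\rfloor.
\]
The two sheaves agree in all other weights, so $\chi^0$ is the second dimension minus the first.
\end{proof}

\section{Global symmetric differentials II: nodal surfaces}

Suppose that $Y$ is of general type, with Chern numbers $c_1^2$ and $c_2$, and that $S$ consists of $\ell$ nodes. By Riemann--Roch,
\[
12\chi(Y,S^m\Omega^1_Y)=2(c_1^2-c_2)m^3-6c_2m^2-(c_1^2+3c_2)m+c_1^2+c_2.
\]
As $\chi^1=\frac4{27}m^3+O(m^2)$, inequality~\eqref{E:first} shows that $\Omega^1_Y$ is big once $\ell>\frac98(c_2-c_1^2)$.

\begin{example}
If $X$ is a complete intersection, then $K_Y=\tau^*K_X$, $\chi(\calO_Y)=\chi(\calO_X)$ and Noether's formula show that $Y$ has the Chern numbers of a smooth complete intersection of the same multidegree. We recover the three examples of~\cite{BTV}; the last column is the right side of~\eqref{E:first} for the indicated $m$.
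\begin{center}
\begin{tabular}{l|c|c|c|c|c|c}
surface&$c_1^2$&$c_2$&$\frac98(c_2-c_1^2)$&$\ell$&$m$&bound\\[2pt] \hline
Barth's decic~\cite{Barth}&360&660&337.5&345&160&15755\\
Sarti's surface~\cite{Sarti}&768&1224&513&600&28&7646\\
magic squares of squares~\cite{AS,BTV}&576&768&216&256&47&8448
\end{tabular}
\end{center}
\end{example}

\begin{remark}\label{R:global}
The formal step in \S\ref{ss:proof} is essentially that of~\cite{BTV}; see also~\cite{BIX,OW}. The depth of~\eqref{E:first} lies in Corollary~\ref{C:H2}, which \cite{BTV} and \cite{BIX} take from \cite[Proposition~2.3]{BO}. For smooth surfaces, Proposition~\ref{P:vanishing} is Bogomolov's vanishing theorem, a consequence of his theory of semistability~\cite{Bog79}. For canonical models, it is obtained in \cite[\S2.4]{RR} from the existence of an orbifold K\"ahler--Einstein metric and Bochner's formula, and \cite{OW} follows the same route.

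Our proof draws on classical ideas. Extracting roots and then using that regular $1$-forms are closed is Bogomolov's version of the Castelnuovo--de Franchis argument. Wedging factors in pairs is the bracket construction behind Hilbert's description of unstable binary forms. Lemma~\ref{L:closed} is a variant of the well-known extension of $1$-forms across quotient singularities. The simplification comes from combining these directly, through the estimate $|\rho|\leq C_m|\sigma|$ in a metric subject to no curvature condition. Neither $\rho$ nor the $\alpha_j$ has to descend to $X$, so no destabilizing subsheaf is constructed and no theorem on symmetric powers of semistable sheaves is needed. Poles of symmetric differentials along the exceptional curves never have to be examined.
\end{remark}

\begin{remark}\label{R:local}
The leading terms in Theorem~\ref{T:node} go back to \cite{Thomas,RR}. The form $\theta$ is used in \cite[Proposition~3.3]{BTV} to describe $\HH^0(Y^\circ,\calA)$, and Proposition~\ref{P:splitting} is a version of that description for sheaves on $\PP^1$. Its advantage is that it gives $\HH^1$ at the same time. In~\cite{BTV}, $\chi^1$ is reached indirectly, by way of twisted logarithmic differentials, the theorem on formal functions, the non-splitting of a residue sequence, and Chern class calculations on a compactification. Later treatments, which cover all $A_n$ singularities, also find $\chi^1$ by subtraction. They use torus weights and lattice point counts, together with Klyachko's filtrations~\cite{BIX} or orbifold Riemann--Roch~\cite{ADW}.
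\end{remark}

\begin{thebibliography}{BTVA22}

\bibitem[AdOW23]{ADW}
Y.~D. Asega, B.~de Oliveira and M.~Weiss, \emph{Surface quotient singularities and bigness of the cotangent bundle: Part II}, arXiv:2312.03190.

\bibitem[AS26]{AS}
A.~Auel and B.~Singer, \emph{The algebraic geometry of $3\times3$ magic squares of squares}, arXiv:2609.09351.

\bibitem[Bar96]{Barth}
W.~Barth, \emph{Two projective surfaces with many nodes, admitting the symmetries of the icosahedron}, J. Algebraic Geom. \textbf{5} (1996), 173--186.

\bibitem[Bog77]{Bog77}
F.~Bogomolov, \emph{Families of curves on a surface of general type}, Dokl. Akad. Nauk SSSR \textbf{236} (1977), 1041--1044.

\bibitem[Bog79]{Bog79}
F.~Bogomolov, \emph{Holomorphic tensors and vector bundles on projective varieties}, Math. USSR-Izv. \textbf{13} (1979), 499--555.

\bibitem[BdO06]{BO}
F.~Bogomolov and B.~de Oliveira, \emph{Hyperbolicity of nodal hypersurfaces}, J. Reine Angew. Math. \textbf{596} (2006), 89--101.

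\bibitem[BIX25]{BIX}
N.~Bruin, N.~Ilten and Z.~Xu, \emph{Local Euler characteristics of $A_n$-singularities and their application to hyperbolicity}, \'Epijournal G\'eom. Alg\'ebrique \textbf{9} (2025), Article~2.

\bibitem[BTVA22]{BTV}
N.~Bruin, J.~Thomas and A.~V\'arilly-Alvarado, \emph{Explicit computation of symmetric differentials and its application to quasi-hyperbolicity}, Algebra Number Theory \textbf{16} (2022), no.~6; arXiv:1912.08908.

\bibitem[dOW19]{OW}
B.~de Oliveira and M.~Weiss, \emph{Resolutions of surfaces with big cotangent bundle and $A_2$ singularities}, arXiv:1912.09566.

\bibitem[Har77]{Hartshorne}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[RR14]{RR}
X.~Roulleau and E.~Rousseau, \emph{Canonical surfaces with big cotangent bundle}, Duke Math. J. \textbf{163} (2014), 1337--1351.

\bibitem[Sar01]{Sarti}
A.~Sarti, \emph{Pencils of symmetric surfaces in $\PP_3$}, J. Algebra \textbf{246} (2001), 429--452.

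\bibitem[Tho13]{Thomas}
J.~Thomas, \emph{Contraction techniques in the hyperbolicity of hypersurfaces of general type}, Ph.D. thesis, New York University, 2013.

\bibitem[Wah93]{Wahl}
J.~Wahl, \emph{Second Chern class and Riemann--Roch for vector bundles on resolutions of surface singularities}, Math. Ann. \textbf{295} (1993), 81--110.

\bibitem[Xu26]{Xu}
W.-Y. Xu, \emph{Symmetric differentials on weighted hypersurfaces}, arXiv:2609.27625.

\end{thebibliography}

\end{document}
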